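\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathbb H}
\newcommand{\mc}{\mathcal}
\newcommand{\bg}{\mathbf g}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\sltwo}{\mathrm{SL}_2(\Z)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sym}{sym}

\title[Pullbacks of Saito--Kurokawa lifts of arbitrary level]
{Pullbacks of Saito--Kurokawa lifts of arbitrary level: spectral expansion,
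$L^2$-mass and non-vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spectral expansion of the pullback to $\h\times\h$ of the
Saito--Kurokawa lift of a Jacobi newform of any level $N$ and any even weight
$k+1$. Anamby and Das had treated odd square-free $N$. We then prove that the
$L^2$-mass of the pullback is $2+O((kN)^{-\delta})$ for all but
$O((kN)^{1-\delta})$ Hecke eigenforms, uniformly in $k$ and $N$. Hence almost all
pullbacks are non-zero, the conjecture of Liu and Young holds for almost all
forms, and the main term conjectured by Anamby and Das for composite levels has
to be replaced by $2$. Finally, if $N$ is odd, square-free and divisible by $3$,
$5$ or $7$, we show that the pullback is non-zero for every newform of every
weight, with exactly one exception.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

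When an automorphic form is restricted to a subgroup, the coefficients of its
spectral expansion there are period integrals, and the Gan--Gross--Prasad
conjectures relate them to central $L$-values. The norm of the restriction is
then a first moment of these values. One would like to know the expansion, the
size of the norm, and in particular whether the norm is zero. This paper
considers these problems for Saito--Kurokawa (SK) lifts.

Let $k\ge1$ be odd, let $N\geq 1$, and let $J=J^{cusp}_{k+1,1}(N)$ be the space
of Jacobi cusp forms of weight $k+1$ and index $1$ on $\Gamma_0(N)$. By Eichler
and Zagier \cite{EZ} for $N=1$, and Ibukiyama \cite[\S3]{Ibu} in general, each
$\phi\in J$ is the first Fourier--Jacobi coefficient of a Siegel cusp form
\begin{equation}\label{lift}
F=F_\phi=\sum_{m\ge1}\phi_m(\tau,z)e(m\tau'),\qquad \phi_m=\phi|V_m,
\end{equation}
on $\Gamma_0^{(2)}(N)$. For odd square-free $N$, the newforms $\phi$ correspond
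to the newforms $f\in S_{2k}(N)$, and we then write $F_f$ for $F_\phi$. The
pullbacks of $F$ and $\phi$ are $F^\circ=F|_{z=0}$ and
$\phi^\circ=\phi|_{z=0}$. The $L^2$-mass of $F^\circ$ is
\begin{equation}\label{mass}
N(F)=\|F^\circ\|^2/\|F\|^2,
\end{equation}
where both norms are taken with respect to invariant probability measures. This
is the quantity denoted by $N(F)$ in \cite{LY,BKY,AD}.

Ichino \cite{Ich} expressed $|\lan F_f^\circ,g\otimes g\ran|^2$ through
$L(f\otimes\sym^2g,\frac12)$ in level one. Chen \cite{Ch} and Pal and
de~Vera-Piquero \cite{PV} extended his formula to odd square-free levels. For
these levels, Anamby and Das \cite[Theorems 2.1 and 2.3]{AD} completed the
spectral expansion of $F_f^\circ$ by reducing all the periods in the old-class
of a newform $g$ to a single one.

In level one, Liu and Young \cite{LY} conjectured that $N(F_f)\to2$ as
$k\to\infty$. They proved this on average over $f$ and $k$, and showed that
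asymptotically at least half of the $F_f^\circ$ are non-zero. Blomer, Khan and
Young \cite{BKY} removed the average over $k$. In the level aspect,
\cite[Conjecture 2.7]{AD} predicts that
\begin{equation}\label{ADconj}
N(F_f)=2\prod_{p|N}C_p+O(N^{-\delta}),\qquad
C_p=\begin{cases}\frac{p^2}{p^2-1}&\text{if }w_f(p)=-1,\\[3pt]
\frac{p^2}{(p+1)^2}+\frac{4p}{(p-1)^2}&\text{if }w_f(p)=+1.\end{cases}
\end{equation}
Here $w_f(p)$ is the Atkin--Lehner eigenvalue, and we have written their main
term as an Euler product. An asymptotic formula is left open there even on
average over $f$; the bounds obtained for prime $N$ are
$N^{-1}\ll\sum_fN(F_f)\ll N^{1+\epsilon}$. They also expect that
$F_f^\circ\ne0$ for all newforms. In \cite[\S8]{AD} this is deduced from
\cite{AB2} when $k=1$, and is proved for a proportion greater than $1/7$ of the
newforms when $k\ge3$ and $N>5$ is prime.

\begin{ques}
What is the spectral expansion of $F^\circ$ when $N$ is even or not
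square-free? What is the size of $N(F)$ for a typical eigenform? Are there
levels at which non-vanishing can be decided for all newforms of all weights?
\end{ques}

\section{Outline of the strategy and the main results}

\subsection{Pullback formulae}
Let $g$ run over the normalized newforms of weight $k+1$ and level $N_g|N$, and
put $M_g=N/N_g$. The old-class $S_g\subset S_{k+1}(N)$ is spanned by the forms
$g|B_a=a^{(k+1)/2}g(a\tau)$ with $a|M_g$. The involution
$g|B_a\mapsto g|B_{M_g/a}$ of $S_g$ is the Fricke involution up to sign, so it
is unitary. Let $\mc B_g$ be an orthonormal basis of $S_g$ consisting of
eigenvectors $\bg$ of this involution with real Fourier coefficients, and let
$\varepsilon(\bg)=\pm1$ be the eigenvalue.

\begin{thm}\label{thm:spec}
Let $N\geq1$ be arbitrary. Suppose that $\phi\in J$ is orthogonal to
$J^{cusp}_{k+1,1}(N')$ for every proper divisor $N'$ of $N$, and let
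$F=F_\phi$. Then, for all $g$ and all $a,a'|M_g$,
\begin{equation}\label{periods}
\lan F^\circ,g|B_a\otimes g|B_{a'}\ran
=\lan\phi^\circ,g|B_{M_g}\ran\,\lan g|B_{M_g/a'},g|B_a\ran .
\end{equation}
Moreover,
\begin{equation}\label{expansion}
F^\circ=\sum_g\lan\phi^\circ,g|B_{M_g}\ran
\sum_{\bg\in\mc B_g}\varepsilon(\bg)\,\bg\otimes\bg,
\qquad
\|F^\circ\|^2=\sum_g\sigma_0(M_g)\,|\lan\phi^\circ,g|B_{M_g}\ran|^2 .
\end{equation}
\end{thm}

The form $\phi$ need not be a Hecke eigenform. In the proof we identify $S_g$
with a space of rational functions on a torus, where \eqref{periods} becomes a
statement about Fourier series in one variable.

\begin{rmk}
For odd square-free $N$, the case $a=1$ of \eqref{periods} gives
\cite[Theorem 2.1]{AD}. For $\mc B_g$ one may take the normalized forms
$g_\sigma$ of that paper, and \eqref{expansion} is then the decomposition behind
\cite[Theorem 2.3]{AD}. By that theorem, $|\lan\phi^\circ,g|B_{M_g}\ran|^2$ is
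zero or an explicit multiple of a central $L$-value when $\phi$ is a newform. We
do not evaluate this period for other $N$, and no central value formula is used
in our proofs.
\end{rmk}

\subsection{$L^2$-norm of pullbacks}
We call a non-zero $\phi\in J$ an \emph{eigenform} if
$\phi|T_n=n^{k-1/2}\lambda_\phi(n)\phi$ for all $n$ prime to $N$, and
$|\lambda_\phi(p)|\le2$ for all primes $p\nmid N$. The inequality is Deligne's
bound whenever $\phi$ corresponds to an elliptic cusp form of weight $2k$. In
particular, the newforms of the Introduction are eigenforms.

\begin{thm}\label{thm:mass}
There is an absolute constant $\delta>0$ with the following property. For every
odd $k\ge1$, every $N\ge1$ and every orthonormal set $\mc E\subset J$ of
eigenforms,
\[
\sum_{\phi\in\mc E}|N(F_\phi)-2|\ll(kN)^{1-\delta}.
\]
The implied constant is absolute.
\end{thm}

\begin{cor}\label{cor:mass}
Let $N$ be odd and square-free, with $N=1$ allowed, and let $kN\to\infty$.
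\begin{enumerate}
\item The average of $N(F_f)$ over the newforms $f\in S_{2k}(N)$ is
$2+O((kN)^{-\delta/2})$.
\item All but a proportion $O((kN)^{-\delta/3})$ of these newforms satisfy
$|N(F_f)-2|\le(kN)^{-\delta/2}$, and hence $F_f^\circ\neq0$.
\item The prediction \eqref{ADconj} is false for every $k$. It fails for almost
all $f$ when $N\to\infty$ through multiples of any fixed odd prime.
\end{enumerate}
\end{cor}

\begin{proof}
There are $\frac{2k-1}{12}\varphi(N)+O((kN)^{2/3})$ newforms
\cite[Corollary 2.14]{ILS}, so (1) and (2) follow from Theorem~\ref{thm:mass}.
In \eqref{ADconj} we always have $C_p\ge p^2/(p^2-1)$. If $p|N$, the main term
there is thus at least $2p^2/(p^2-1)$, and (3) follows from (2).
\end{proof}

For prime $N$, the main term in \eqref{ADconj} tends to $2$, so (2) confirms
that case of the conjecture for almost all $f$. For $N=1$ it does the same for
the conjecture of Liu and Young.

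The proof of Theorem~\ref{thm:mass} compares $F^\circ$ with $F$ one
Fourier--Jacobi coefficient at a time. This avoids the $\mathrm{GL}(3)$ Voronoi
formula, which is the obstacle identified in \cite[\S8.3]{AD}. Put
\begin{equation}\label{bdef}
b(m)=m^{-k}\|\phi_m\|^2,\qquad b^\circ(m)=m^{-k}\|\phi_m^\circ\|^2 .
\end{equation}

\subsubsection{Step (i)}
The mass $N(F)$ is the ratio of the mean values of the sequences $b^\circ$ and
$b$ (Lemma~\ref{lem:res}).

\subsubsection{Step (ii)}
The difference $b^\circ(m)-2b(m)$ is a sum of integrals of products of theta
components of $\phi_m$ against functions of mean zero (Lemma~\ref{lem:theta}).
The factor $2$ appears because $\phi_m$ is even in $z$, and the level plays no
part in it.

\subsubsection{Step (iii)}
These integrals are small for most $\phi$ if $m$ is at most a small power of
$kN$. This follows from a quantum ergodicity estimate in half-integral weight
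(Proposition~\ref{prop:qe}).

\subsubsection{Step (iv)}
For most $\phi$, the mean values in Step (i) are well approximated by averages
over such small $m$ (Lemmas~\ref{lem:F} and~\ref{lem:F0}).

\begin{rmk}
We do not prove that $N(F_f)\to2$ for \emph{every} newform. By our method this
would require unique ergodicity with a power saving in Step (iii). For
holomorphic forms of half-integral weight we know of such a statement only under
GRH, in the weight aspect and without a power saving \cite{LR}. In the
generality of Theorem~\ref{thm:mass} some exceptions must be allowed, since the
form $\phi_{10,1}$ of \cite{EZ} is an eigenform at every level and has zero
pullback.
\end{rmk}

\subsection{Non-vanishing of the pullbacks}
For a positive proportion of levels we can determine the vanishing pullbacks
exactly.

\begin{thm}\label{thm:nonv}
Let $N$ be odd, square-free and divisible by $3$, $5$ or $7$. Let $k$ be odd and
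let $f\in S_{2k}(N)$ be a normalized newform. Then $F_f^\circ=0$ if and only if
$(k,N)=(3,3)$, that is, $f=\eta(\tau)^6\eta(3\tau)^6$.
\end{thm}

By \cite[Corollary 2.8]{AD}, $F_f^\circ\ne0$ implies that
$L(f\otimes\sym^2g,\frac12)\ne0$ for some newform $g$ of weight $k+1$ and level
dividing $N$. Such a $g$ therefore exists for almost all $f$ of odd square-free
level, and for every $f$ in Theorem~\ref{thm:nonv} but one.

\section{Notation and set-up}

We write $\tau=x+iv$, $y=\operatorname{Im}z$, $q=e(\tau)=e^{2\pi i\tau}$,
$\sigma_j(n)=\sum_{d|n}d^j$, $\nu(n)=[\sltwo:\Gamma_0(n)]$ and
\[
X=kN .
\]
Implied constants depend at most on $\epsilon>0$, which may change from line to
line. Petersson products are mean values over a fundamental domain. They are
thus unchanged on passing to a subgroup of finite index, and slash operators are
isometries. For a function $\Omega$ on $\h$ and forms $H,H'$ of weight $w$, the
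mean of $\Omega H\overline{H'}v^w$ is written $\lan\Omega H,H'\ran$. The
invariant height is
$\hgt(\tau)=\max_{\gamma\in\sltwo}\operatorname{Im}\gamma\tau$.

The space $J$ embeds in $S_{k+1}(N)\oplus S_{k+3}(N)$ \cite[\S3]{EZ}. Hence the
set in Theorem~\ref{thm:mass} satisfies $\#\mc E\ll X^{1+\epsilon}$.

\subsection{Some operators on Jacobi forms}
Write $\phi=\sum c(4n-r^2)e(n\tau+rz)$ and $h=\sum c(D)q^D$. Let $\gamma$ run
over the matrices $\smat a\beta0d$ with $ad=m$, $a>0$, $(a,N)=1$ and
$\beta\bmod d$. Then
\begin{equation}\label{Vm}
\begin{split}
\phi|V_m&=m^{(k-1)/2}\sum_\gamma(\phi|m^{-1/2}\gamma)(\tau,\sqrt m\,z)\\
&=\sum_{n,r}\ \sum_{a|(n,r,m),\ (a,N)=1}a^kc\Big(\frac{4nm-r^2}{a^2}\Big)
e(n\tau+rz).
\end{split}
\end{equation}
The first line defines $V_m$ in every index. It shows that
$\phi_m^\circ=\phi^\circ|T(m)$, where $T(m)$ is the Hecke operator of level $N$
(cf.\ \cite[\S6.1]{AD}). With the triangle inequality it also gives, for all
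$\phi\in J$,
\begin{equation}\label{trivial}
b(m)\le m^3b(1),\qquad b^\circ(m)\le m^3b^\circ(1).
\end{equation}

For $\psi$ of index $d$ and $(n,dN)=1$, put
\begin{equation}\label{Tn}
\psi|T_n^0=n^{k-3}\sum_\gamma\sum_{\xi\in(\Z/n\Z)^2}\psi|\gamma|\xi,
\qquad T_n=\sum_{a^2|n}a^{2k-2}T^0_{n/a^2}.
\end{equation}
Here $\gamma$ runs over the $n\nu(n)$ cosets of $\Gamma_0(N)$ in
$\Gamma_0(N)\smat{1/n}00n\Gamma_0(N)$. The $T_n$ multiply like the Hecke
operators of weight $2k$ and commute with $V_m$ for $(m,n)=1$. In index $1$, the
operator $T_p$ acts on the coefficients with $D\equiv0,3\bmod4$ by
\begin{equation}\label{Tp}
c(D)\longmapsto c(p^2D)+\Big(\frac{-D}p\Big)p^{k-1}c(D)+p^{2k-1}c(D/p^2).
\end{equation}
See \cite[\S4]{EZ}; the level has no effect on these formulae.

\subsection{Norms as residues}
For a sequence $\beta$, put
$\Res\beta=\lim_{s\to1^+}(s-1)\sum_m\beta(m)m^{-s}$. Write $u\in S_{k+1}(N)$ as
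$u=\sum\lambda_u(n)n^{k/2}q^n$. The next lemma is the residue formula of Rankin
and of Kohnen and Skoruppa \cite{KS}, in a normalization in which the constant
does not depend on the level.

\begin{lem}\label{lem:res}
With $\kappa=k!\,(4\pi)^{-k-1}$ we have $\|F\|^2=\kappa\Res b$,
$\|F^\circ\|^2=\kappa\Res b^\circ$ and $\|u\|^2=\kappa\Res|\lambda_u|^2$. In
particular, $N(F)=\Res b^\circ/\Res b$.
\end{lem}

\begin{proof}
Put $t=\operatorname{Im}\tau'-y^2/v$. The invariant function $|F|^2(vt)^{k+1}$
is bounded and continuous. For fixed $\tau$ and $t$, the points $(\tau,z,\tau')$
form a closed orbit of the Heisenberg group, which is the expanding
horospherical subgroup for $\operatorname{diag}(1,t^{1/2},1,t^{-1/2})$ as
$t\to0$. Expanding translates of a closed horospherical orbit equidistribute, as
a consequence of mixing \cite[Proposition 2.2.1]{KlM}. We average over
$\tau\in\Gamma_0(N)\backslash\h$ and apply Parseval's identity in
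$\operatorname{Re}\tau'$. This shows that
\[
\mc M(t)=t^{k+1}\sum_mm^kb(m)e^{-4\pi mt}\longrightarrow\|F\|^2\qquad(t\to0).
\]
Now
$\int_0^\infty\mc M(t)t^{s-2}\,dt=\Gamma(s+k)(4\pi)^{-s-k}\sum_mb(m)m^{-s}$.
Multiplying by $s-1$ and letting $s\to1^+$ gives the first formula. The other
two follow in the same way from the equidistribution of closed horocycles, in
the variables $\tau'$ and $\tau$ respectively.
\end{proof}

\subsection{Mass near the cusps}

\begin{lem}\label{lem:cusp}
Let $\Gamma$ have index $I$ in $\sltwo$. Let $w\geq 3/2$ be an even integer, or
a half-integer, in which case $\Gamma\subset\Gamma_1(4)$ and we use the theta
multiplier. Let $(H_i)$ be the image in $S_w(\Gamma)$ of an orthonormal family
under a linear map of norm at most $1$. Then, for $Y\ge2$,
\[
\sum_i\lan\hgt^{1/2}\mathbf 1_{\hgt>Y}H_i,H_i\ran\ll wIY^{-1/2}.
\]
\end{lem}

\begin{proof}
By dyadic summation, it is enough to show that the Hermitian form
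$\lan\mathbf 1_{\hgt>Y}H,H\ran$ on $S_w(\Gamma)$ has trace $O(wI/Y)$. At a cusp
of width $\omega$, the form $H$ has an expansion
$\sum_{n\ge1}a(n)e(n\tau/4\omega)$. Its mass in the part $v>Y$ of this cusp is
$C\sum|a(n)|^2I_n(Y)$, where $C$ is a normalizing constant and
$I_n(Y)=\int_Y^\infty e^{-\pi nv/\omega}v^{w-2}dv$.

The part $v>1$ embeds in $\Gamma\backslash\h$. So the rank one form
$C|a(n)|^2I_n(1)$ is at most $\|H\|^2$, and its trace is at most $1$. Taking
half of the exponential out of the integral and substituting $v\mapsto 2v$, we
get
\[
I_n(Y)\le\min\big(1,\,2^we^{-\pi nY/2\omega}\big)I_n(1).
\]
The minimum decreases with $n$, so its sum over $n\ge1$ is at most its integral
over $(0,\infty)$, which is $O(w\omega/Y)$. The widths add up to at most $I$.
\end{proof}

\section{The pullback formula for old-classes}

\subsection{A model for an old-class}
For $u\in S_g$, $d|N^\infty$ and $(n,N)=1$, we have
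$\lambda_u(dn)=\lambda_u(d)\lambda_g(n)$. Take a variable $x_p$ on the unit
circle for each $p|N$, and put
\[
x^{[d]}=\prod_{p|N}x_p^{\operatorname{ord}_pd},\qquad
\xi_u(d)=\frac{\lambda_u(d)}{\sqrt d},\qquad
\widehat u=\sum_{d|N^\infty}\xi_u(d)x^{[d]}.
\]
The Euler product of $g$ gives
\begin{equation}\label{model1}
\widehat{g|B_a}=\frac{x^{[a]}}P,\qquad P=\prod_{p|N}P_p(x_p),\qquad
P_p(x)=1-\frac{\lambda_g(p)}{\sqrt p}x+\mathbf 1_{p\nmid N_g}\frac{x^2}p .
\end{equation}
By Deligne's bound, $P_p$ has no zero in the closed unit disc.
Lemma~\ref{lem:res} gives, for $u,u'\in S_g$,
\begin{equation}\label{model2}
\lan u,u'\ran=C_g\sum_{d|N^\infty}\xi_u(d)\overline{\xi_{u'}(d)}
=C_g\int\widehat u\,\overline{\widehat{u'}},
\end{equation}
where $C_g>0$ does not depend on $u,u'$ and $\int$ is the mean over the torus.

The following lemma is a variant of the classical computation of the
Bernstein--Szeg\H{o} orthogonal polynomials.

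\begin{lem}\label{lem:szego}
Let $\alpha\ge0$. Let $P$ be a polynomial in one variable of degree at most
$\alpha+1$, with $P(0)=1$ and no zero in the closed unit disc. Let $A$ be a
polynomial of degree at most $\alpha$. Suppose that the $j$-th Fourier
coefficient of $W=A/|P|^2$ on the unit circle is $0$ for $0\le j<\alpha$ and is
$\beta$ for $j=\alpha$. Then $W/\overline P$ and $\beta x^\alpha/|P|^2$ have the
same $j$-th Fourier coefficient for every $j\ge0$.
\end{lem}

\begin{proof}
Write $W=W_-+x^\alpha W_+$, where $W_-$ has only negative frequencies and $W_+$
is a power series with constant term $\beta$. The function $1/\overline P$ has
no positive frequencies, so $PW=A/\overline P$ has no frequency above $\alpha$.
Neither has $PW_-$, because $\deg P\le\alpha+1$. The same is therefore true of
$x^\alpha PW_+$, which forces $PW_+=\beta$. Hence
$W/\overline P=W_-/\overline P+\beta x^\alpha/|P|^2$, and the first term has
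only negative frequencies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spec}}
Write $\phi^\circ=\sum_gu_g$ with $u_g\in S_g$, and put
$\mc Du=\sum_m(u|T(m))(\tau)e(m\tau')$. By \eqref{lift},
$F^\circ=\sum_g\mc Du_g$.

Let $u\in S_g$, $d,d'|N^\infty$ and $(nn',N)=1$. The coefficient of
$e(dn\tau+d'n'\tau')$ in $\mc Du$ is
$(dnd'n')^{k/2}\lambda_u(dd')\lambda_g(n)\lambda_g(n')$. Thus $\mc Du$ is
symmetric in $\tau$ and $\tau'$. Since every $T(m)$ preserves $S_g$, it lies in
$S_g\otimes S_g$. Applying \eqref{model2} in both variables gives
\begin{equation}\label{hankel}
\lan\mc Du,u'\otimes u''\ran
=C_g^2\sum_{d,d'}\xi_u(dd')\overline{\xi_{u'}(d)\xi_{u''}(d')}
=C_g^2\int\widehat u\;\overline{\widehat{u'}\,\widehat{u''}} .
\end{equation}

By hypothesis, the trace of $\phi$ to every proper divisor of $N$ is zero. The
trace commutes with setting $z=0$, so the same holds for $\phi^\circ$ (cf.\
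\cite[\S6.4]{AD}). Hence $u_g$ is orthogonal to $g|B_a$ for every proper divisor
$a$ of $M_g$.

Write $\widehat{u_g}=A/P$, with $A$ in the span of the $x^{[a]}$, $a|M_g$. With
the inner product $\int A\overline{A'}/|P|^2$, this span is a tensor product
over the primes $p|N$. The orthogonality conditions define a line in it, and
this line contains the product of the corresponding lines in the factors. So
$A=\prod_pA_p(x_p)$, where $A_p$ and $P_p$ satisfy the hypotheses of
Lemma~\ref{lem:szego} with $\alpha=\operatorname{ord}_pM_g$. The condition on
$\deg P_p$ holds because $\alpha=0$ implies $p|N_g$.

Let $\beta$ be the product of the constants in the lemma, so that
$C_g\beta=\lan\phi^\circ,g|B_{M_g}\ran$. By \eqref{hankel} and the lemma,
\[
\lan F^\circ,g|B_a\otimes g|B_{a'}\ran
=C_g^2\int\frac{A\,\overline{x^{[aa']}}}{|P|^2\,\overline P}
=C_g\beta\cdot C_g\int\frac{x^{[M_g/a']}\,\overline{x^{[a]}}}{|P|^2}.
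\]
This is \eqref{periods}. The elements of $\mc B_g$ are real linear combinations
of the $g|B_a$, so it follows that
$\lan F^\circ,\bg\otimes\bg'\ran
=\lan\phi^\circ,g|B_{M_g}\ran\,\varepsilon(\bg')\lan\bg',\bg\ran$
for $\bg,\bg'\in\mc B_g$. Since $F^\circ\in\bigoplus_gS_g\otimes S_g$, we obtain
\eqref{expansion}.\qed

\section{Equidistribution in half-integral weight}

In this section $w=k+\frac12$, $Q$ is a multiple of $4$, and
$\Gamma=\Gamma_1(Q)\cap\Gamma_0(QN)$. The hyperbolic area of
$\Gamma\backslash\h$ is $\mc V\ll Q^2N^{1+\epsilon}$. We write $T(\ell^2)$ for
Shimura's Hecke operator \cite{Shi} on $S_w(\Gamma)$. For a prime
$\ell\equiv1\bmod Q$ not dividing $N$, it acts on Fourier coefficients by the
formula \eqref{Tp}.

\begin{prop}\label{prop:qe}
There is an absolute constant $c_0>0$ such that the following holds for
$Q\le X^{c_0}$. Let $\iota,\iota'\colon J\to S_w(\Gamma)$ be linear maps of norm
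at most $1$ which carry $T_\ell$ to $T(\ell^2)$ for all primes
$\ell\equiv1\bmod Q$ with $\ell\nmid N$. Let $\Omega$ be a measurable function
on $\Gamma\backslash\h$ of mean zero, with $|\Omega|\le\hgt^{1/2}$. Then
\[
\sum_{\phi\in\mc E}|\lan\Omega\,\iota\phi,\iota'\phi\ran|
\ll Q^2X^{1-1/800+\epsilon}.
\]
\end{prop}

We average $\Omega$ with Hecke operators and bound the Hilbert--Schmidt norm of
the result. This approach to quantum ergodicity is that of Brooks, Le~Masson and
Lindenstrauss \cite{BLL}; see also \cite{LS}. To save a power of $X$ we use many
primes, together with Iwaniec's device of pairing $\ell$ with $\ell^2$.

Put $L=X^{1/200}$ and $Y=2L^{1/2}$. Let $\mc P$ be the set of primes $\ell\le L$
with $\ell\equiv1\bmod Q$ and $\ell\nmid N$. If $c_0$ is small enough, the
quantitative form of Linnik's theorem \cite[Corollary 18.8]{IK} gives
\begin{equation}\label{linnik}
\#\mc P\gg L/(Q^2\log L).
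\end{equation}

\subsection{Truncation}
Let $\omega_0\ll Y^{-1/2}$ be the mean of $\Omega$ on $\{\hgt\le Y\}$, and put
$\Psi=(\Omega-\omega_0)\mathbf 1_{\hgt\le Y}$. Then $\Psi$ has mean zero and
compact support, and $|\Psi|^2\ll Y$. Since
$|\Omega-\Psi|\le|\omega_0|+\hgt^{1/2}\mathbf 1_{\hgt>Y}$, Lemma~\ref{lem:cusp}
and the Cauchy--Schwarz inequality give
\begin{equation}\label{tail}
\sum_{\phi\in\mc E}|\lan(\Omega-\Psi)\iota\phi,\iota'\phi\ran|
\ll Q^2X^{1+\epsilon}L^{-1/4}.
\end{equation}

\subsection{The operators}
Let $\mc H$ be the space of all square-integrable automorphic functions of
weight $w$ on $\Gamma$, with the automorphy factor normalized to have modulus
$1$. We regard $S_w(\Gamma)$ as a subspace through $H\mapsto v^{w/2}H$. In this
subsection and the next, integrals are taken with respect to hyperbolic area.

Let $n$ be a product of primes in $\mc P$, and put
$\Delta_n=\Gamma\smat{1/n}00n\Gamma$. This is the set of
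$\gamma\in\mathrm{SL}_2(\mathbb Q)$ such that $n\gamma$ is a primitive integral
matrix which is congruent to $\smat1*01$ modulo $Q$ and upper triangular modulo
$QN$. It consists of $\nu(n^2)$ cosets of $\Gamma$, and
$\Delta_n^{-1}=\Delta_n$. The normalized double coset operator
$\mc T_n=n^{1-w}T(n^2)$ is defined on all of $\mc H$, by
\[
\mc T_n\Phi(\tau)=\frac1n\sum_{\gamma\in\Gamma\backslash\Delta_n}
\vartheta(\gamma,\tau)\Phi(\gamma\tau).
\]
Here and below, $\vartheta$ stands for a factor of modulus $1$. On $S_w(\Gamma)$
we have $\mc T_{\ell^2}=\mc T_\ell^2-1-1/\ell$ by \cite[\S4]{Pur}.

Let $\mc T_n^{(0)}$ be the same operator in weight zero. We will use it when $n$
has at most four prime factors, counted with multiplicity. Its norm on the
functions of mean zero in $L^2(\Gamma\backslash\h)$ is then $O(n^{1/2})$. This
is because the continuous spectrum is tempered and the Satake parameters of a
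cusp form at $\ell$ have modulus at most $\ell^{1/4}$ \cite{GJ}.

Put $\rho=w^{-1/2}$, and define
\[
R\Phi(\tau)=C_w\int_{\dist(\tau,\tau')\le\rho}
\Big(\frac{2i\sqrt{vv'}}{\tau-\overline{\tau'}}\Big)^w\Phi(\tau'),\qquad
C_w^{-1}=\int_{\dist(i,\tau')\le\rho}
\cosh^{-2w}\frac{\dist(i,\tau')}2\asymp\frac1w .
\]
The operator $R$ is bounded and self-adjoint. It commutes with slash operators,
and hence with $\mc T_n$ and $\mc T_n^*$. It is the identity on $S_w(\Gamma)$,
by the mean value property of the holomorphic function
$\tau'\mapsto(\tau'-\overline\tau)^wH(\tau')$. If $K$ is the kernel of $R^2$ on
$\h\times\h$, then $|K(\tau,\tau')|$ depends only on $\dist(\tau,\tau')$,
vanishes when this distance exceeds $2\rho$, and is $O(w)$. Therefore
\begin{equation}\label{K2}
\int_{\tau'\in\h}|K(\tau,\tau')|^2\ll w .
\end{equation}
Finally, put $\mc A_n=\mc T_n^*R\Psi R\mc T_n$, where $\Psi$ acts by
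multiplication. This is a Hilbert--Schmidt operator, because $\Psi$ is bounded
and compactly supported.

\subsection{Almost orthogonality}

\begin{lem}\label{lem:HS}
Let $\ell,\ell'\in\mc P$, $n\in\{\ell,\ell^2\}$ and $n'\in\{\ell',\ell'^2\}$.
Then
\[
\operatorname{Tr}(\mc A_n\mc A_{n'}^*)\ll
w\mc VY\big(\mathbf 1_{\ell=\ell'}+(\ell\ell')^{-1/2}\big).
\]
\end{lem}

\begin{proof}
Put $S=\mc T_n\mc T_{n'}^*R^2$ and $t=(nn')^2\le L^8$. Then
\begin{equation}\label{trace}
\operatorname{Tr}(\mc A_n\mc A_{n'}^*)
=\operatorname{Tr}(\Psi S\overline\Psi S^*)
=\iint_{(\Gamma\backslash\h)^2}\Psi(\tau)\overline{\Psi(\tau')}\,
|S(\tau,\tau')|^2 .
\end{equation}
The kernel has the form
$S(\tau,\tau')=\sum_{\gamma\in\Delta}\beta(\gamma)\,\vartheta\,
K(\gamma\tau,\tau')$. Here $\Delta=\Delta_{n'}\Delta_n$ consists of $O(t)$
cosets of $\Gamma$, and $\beta\ge0$ is constant on each coset.

If $\ell\ne\ell'$, then $\Delta=\Delta_{nn'}$ and $\beta=1/(nn')$. If
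$\ell=\ell'$, then $\beta(\gamma)$ is at most the corresponding coefficient of
$\mc T_n^{(0)}\mc T_{n'}^{(0)}$. By the Hecke relations, this product is a
linear combination of the $\mc T^{(0)}_{\ell^j}$, $0\le j\le4$, with bounded
coefficients. So in both cases
\begin{equation}\label{beta}
\sum_{\gamma\in\Gamma\backslash\Delta}\beta(\gamma)^2\ll1 .
\end{equation}
We expand the square in \eqref{trace} as a sum over pairs $\gamma,\gamma'$.

\emph{The terms $\gamma=\gamma'$.}
After unfolding the integral over $\tau'$, these contribute
\[
\int_{\Gamma\backslash\h}\Psi(\tau)\sum_{\gamma\in\Gamma\backslash\Delta}
\beta(\gamma)^2\,\overline{\Psi_1(\gamma\tau)},\qquad
\Psi_1(\tau)=\int_{\tau'\in\h}|K(\tau,\tau')|^2\Psi(\tau').
\]
The function $\Psi_1$ has mean zero, and $\Psi_1\ll wY^{1/2}$ by \eqref{K2}. By
\eqref{beta} the contribution is $O(w\mc VY)$. If $\ell\ne\ell'$, the inner sum
is $(nn')^{-1}\mc T^{(0)}_{nn'}\overline{\Psi_1}$, and the contribution is
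$O(w\mc VY(nn')^{-1/2})$.

\emph{The terms $\gamma\ne\gamma'$.}
Such a term vanishes unless $\dist(\gamma\tau,\gamma'\tau)\le4\rho$. The matrix
$\Xi=t\gamma^{-1}\gamma'$ is integral, has determinant $t^2$, and is upper
triangular modulo $N$. It is not scalar, since $-\gamma\notin\Delta$. Let
$\mc X$ be the set of $\tau$ with $\hgt(\tau)\le Y$ which are moved a distance
at most $4\rho$ by some matrix with these four properties. We claim that $\mc X$
occupies a proportion
\begin{equation}\label{badset}
O\big((tY)^6X^{-1/2+\epsilon}\big)
\end{equation}
of $\Gamma_0(N)\backslash\h$, and therefore of $\Gamma\backslash\h$.

To see this, write $\tau=\sigma\tau_0$, with
$\sigma\in\Gamma_0(N)\backslash\sltwo$ and $\tau_0$ in the standard fundamental
domain. The non-scalar matrix $\sigma^{-1}\Xi\sigma=\smat abcd$ moves $\tau_0$ a
bounded distance. Its entries are thus $O(tY)$, and there are $O((tY)^4)$
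possibilities for it. Fix one of them.

The condition on the distance implies $c\tau_0^2+(d-a)\tau_0-b\ll tY\rho$. The
left side is a non-zero polynomial with integer coefficients, so $\tau_0$ is
confined to a set of area $O(tY\rho)$. Next, the bottom row of $\sigma$ is a
zero in $\mathbb P^1(\Z/N\Z)$ of the non-zero form $cs^2+(a-d)rs-br^2$ in
$(r,s)$. A primitive binary quadratic form has $O(p^{j/2})$ zeros in
$\mathbb P^1(\Z/p^j\Z)$, and our form has content $O(tY)$. This leaves
$O(tYN^{1/2+\epsilon})$ of the $\nu(N)$ cosets $\sigma$. Multiplying the three
bounds and using $\rho N^{-1/2}\le X^{-1/2}$ proves \eqref{badset}.

Now let $\hgt(\tau')\le Y$. Only $O(Y)$ elements of $\sltwo$ move $\tau'$ a
distance at most $4\rho$, so the sum defining $S(\tau,\tau')$ has $O(tY)$
non-zero terms. The terms with $\gamma\neq\gamma'$ in $|S(\tau,\tau')|^2$ are
therefore bounded in total by
$O(tY)\sum_\gamma\beta(\gamma)^2|K(\gamma\tau,\tau')|^2$, and they vanish unless
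$\tau\in\mc X$. By \eqref{K2}, \eqref{beta} and \eqref{badset}, their
contribution to \eqref{trace} is
\[
\ll w\mc VY(tY)^7X^{-1/2+\epsilon}\ll w\mc VYL^{60}X^{-1/2+\epsilon}
\ll w\mc VY/L .
\]
Since $1/L\le(\ell\ell')^{-1/2}$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:qe}}
Let $\mc A=\sum_{\ell\in\mc P}(\mc A_\ell+\mc A_{\ell^2})$. We have
$(\sum_{\ell\in\mc P}\ell^{-1/2})^2\le4\,\#\mc P$, so Lemma~\ref{lem:HS} gives
$\|\mc A\|_{HS}^2\ll w\mc VY\,\#\mc P$. For $\phi\in\mc E$,
\[
\lan\mc A\,\iota\phi,\iota'\phi\ran=\lan\Psi\,\iota\phi,\iota'\phi\ran
\sum_{\ell\in\mc P}\Big(|\lambda_\phi(\ell)|^2
+\big|\lambda_\phi(\ell)^2-1-\tfrac1\ell\big|^2\Big),
\]
and every summand is at least $3/4$. Since $\mc E$ is orthonormal and
$\iota,\iota'$ have norm at most $1$, it follows from \eqref{linnik} that
\[
\sum_{\phi\in\mc E}|\lan\Psi\,\iota\phi,\iota'\phi\ran|^2
\ll\frac{\|\mc A\|_{HS}^2}{(\#\mc P)^2}\ll Q^4X^{1+\epsilon}L^{-1/2}.
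\]
The Cauchy--Schwarz inequality and \eqref{tail} complete the proof.\qed

\section{$L^2$-mass of the pullback}

\subsection{A single Fourier--Jacobi coefficient}
Fix $m$, and take $Q=16m^2$ in the previous section. For $\mu\bmod2m$, put
$\theta_\mu(\tau,z)=\sum_{r\equiv\mu\,(2m)}e(r^2\tau+rz)$. By \eqref{Vm}, the
theta decomposition of $\phi_m$ reads
$2^k\phi_m(4m\tau,z)=\sum_\mu H_\mu(\tau)\theta_\mu(\tau,z)$, where
\begin{equation}\label{Hmu}
H_\mu=2^k\sum_{a|(\mu,m),\ (a,N)=1}a^k\sum_{D\equiv-\mu^2\ (4ma)}c(D/a^2)q^D .
\end{equation}
Note that $H_{-\mu}=H_\mu$. Each $\theta_\mu$ transforms under $\Gamma_1(Q)$
with the theta multiplier, so $H_\mu\in S_w(\Gamma)$; see \cite[\S5]{EZ} and
\cite[\S2]{Shi}.

\begin{lem}\label{lem:theta}
There are functions $\Omega_{\mu,\mu'}\ll m\hgt^{1/2}$ on $\Gamma\backslash\h$,
of mean zero and independent of $\phi$, such that
\[
b(m)=\sum_\mu\|H_\mu\|^2,\qquad
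b^\circ(m)-2b(m)=4m\sum_{\mu,\mu'}\lan\Omega_{\mu,\mu'}H_\mu,H_{\mu'}\ran .
\]
\end{lem}

\begin{proof}
The mean of
$e^{-4\pi my^2/v}\theta_\mu(\tau/4m,z)\overline{\theta_{\mu'}(\tau/4m,z)}$ over
$z\in\mathbb C/(\Z\tau+\Z)$ is $\mathbf 1_{\mu=\mu'}(4mv)^{-1/2}$. Also
$\|H_\mu(\cdot/4m)\|^2=(4m)^w\|H_\mu\|^2$. Hence
$4^k\|\phi_m\|^2=(4m)^k\sum\|H_\mu\|^2$, which is the first formula. Setting
$z=0$ and rescaling in weight $k+1$ gives
\[
b^\circ(m)=4m\sum_{\mu,\mu'}\lan\Theta_{\mu,\mu'}H_\mu,H_{\mu'}\ran,\qquad
\Theta_{\mu,\mu'}=v^{1/2}\theta_\mu(\tau,0)\overline{\theta_{\mu'}(\tau,0)} .
\]
The function $v^{1/2}\sum_\mu|\theta_\mu(\tau/4m,0)|^2$ is invariant under
$\sltwo$, and it is $O(mv^{1/2})$ on the standard fundamental domain. Since
$\hgt(4m\tau)\le4m\hgt(\tau)$, we get $\Theta_{\mu,\mu'}\ll m\hgt^{1/2}$.

For $v<1\le T$, the set of $x\in[0,1]$ with $\hgt(x+iv)>T$ has measure $O(1/T)$.
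So $\hgt^{1/2}$ is uniformly integrable on long closed horocycles, and we may
compute the mean of $\Theta_{\mu,\mu'}$ by their equidistribution. It equals
\[
\lim_{v\to0}\ v^{1/2}
\sum_{\substack{r\equiv\mu,\ r'\equiv\mu'\ (2m)\\ r'=\pm r}}e^{-4\pi r^2v}
=\frac{\mathbf 1_{\mu'=\mu}+\mathbf 1_{\mu'=-\mu}}{4m}.
\]
(See \cite{Nel} for the full spectral decomposition of such products.) Let
$\Omega_{\mu,\mu'}$ be $\Theta_{\mu,\mu'}$ minus its mean. As $H_{-\mu}=H_\mu$,
the means contribute $2\sum\|H_\mu\|^2=2b(m)$ to $b^\circ(m)$.
\end{proof}

\begin{prop}\label{prop:m}
If $16m^2\le X^{c_0}$, then
$\sum_{\phi\in\mc E}|b^\circ(m)-2b(m)|\ll m^{11}X^{1-1/800+\epsilon}$.
\end{prop}

\begin{proof}
The map $\phi\mapsto H_\mu$ has norm at most $m^{3/2}$, by \eqref{trivial} and
Lemma~\ref{lem:theta}. By \eqref{Hmu}, it is built from substitutions
$q\mapsto q^{a^2}$ with $a|m$ and restrictions to residue classes modulo
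divisors of $Q$. These operations commute with \eqref{Tp} when
$p\equiv1\bmod Q$. So Proposition~\ref{prop:qe} applies to each of the $4m^2$
terms in Lemma~\ref{lem:theta}. The total is
$\ll m\cdot m^2\cdot m\cdot m^3\cdot Q^2X^{1-1/800+\epsilon}$.
\end{proof}

It remains to compare the residues of Lemma~\ref{lem:res} with short averages.
For $1\le M\le X$, put
\begin{equation}\label{Av}
\Av\beta=\frac1M\sum_m\beta(m)e^{-m/M}
=\frac1{2\pi i}\int_{(5)}\Big(\sum_m\beta(m)m^{-s}\Big)\Gamma(s)M^{s-1}\,ds .
\end{equation}

\subsection{The norm of $F$}

\begin{lem}\label{lem:F}
For $\phi\in\mc E$ we have $\Res b\gg X^{-\epsilon}$ and
$\Res b-\Av b\ll X^\epsilon M^{-1/4}$.
\end{lem}

\begin{proof}
We first carry the computation of \cite{KS} over to level $N$. Let $d|N^\infty$
and $(m,N)=1$. Then $\phi_{dm}=\phi_d|V_m$, so \eqref{Vm} gives
\[
\|\phi_{dm}\|^2=m^{k-1}\sum_{\gamma,\gamma'}
\lan\phi_d|\gamma\gamma'^{-1},\phi_d\ran .
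\]
The lattices $\Z^2\gamma$ and $\Z^2\gamma'$ run over the sublattices of $\Z^2$
of index $m$. For $n|m$, exactly $\sigma_1(m/n)\,n\nu(n)$ pairs of them have
index $n$ in their sum. For such a pair, $\gamma\gamma'^{-1}$ lies in the double
coset in \eqref{Tn}, and so
$\lan\phi_d|T_n^0,\phi_d\ran
=n^{k-1}\,n\nu(n)\lan\phi_d|\gamma\gamma'^{-1},\phi_d\ran$.
Write $n^{k-1/2}\lambda^0(n)$ for the eigenvalue of $T_n^0$ on $\phi$, which is
also its eigenvalue on $\phi_d$. We obtain
\[
b(dm)=b(d)\sum_{n|m}\sigma_{-1}(m/n)\,n^{-1/2}\lambda^0(n).
\]
Let the superscript $(N)$ indicate that the Euler factors at $p|N$ are omitted.
Using the second formula in \eqref{Tn}, we find that
\begin{equation}\label{Db}
\sum_m\frac{b(m)}{m^s}=\frac{\zeta^{(N)}(s)\zeta^{(N)}(s+1)}{\zeta^{(N)}(2s+2)}
\sum_{(n,N)=1}\frac{\lambda_\phi(n)}{n^{s+1/2}}\ \sum_{d|N^\infty}\frac{b(d)}{d^s}.
\end{equation}

Next we bound $b(d)$. In index $d|N^\infty$, the form $H_\mu$ is the part of
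$2^kh$ supported on $D\equiv-\mu^2\bmod4d$. The parts of $h$ in different
classes modulo $4d$ are orthogonal, because the isometry $\tau\mapsto\tau+1/4d$
acts on them by different scalars. Each class arises from $O(d^{1/2+\epsilon})$
values of $\mu$. Since $4^k\|h\|^2=b(1)=1$, Lemma~\ref{lem:theta} gives
$b(d)\ll d^{1/2+\epsilon}$.

The sum over $d$ in \eqref{Db} is therefore $O(N^\epsilon)$ for
$\operatorname{Re}s\ge3/4$, and it is at least $1$ at $s=1$. As
$|\lambda_\phi(p)|\le2$, the sum over $n$ is an absolutely convergent Euler
product in this half-plane, with modulus bounded above and below by absolute
constants. Hence $\Res b\gg\varphi(N)/N$. The second claim follows by moving the
line in \eqref{Av} to $\operatorname{Re}s=3/4$.
\end{proof}

\subsection{The norm of $F^\circ$}
Here we need to approximate $L(\sym^2g,1)$ by a short sum for most $g$, as in
the removal of harmonic weights by Kowalski and Michel \cite{KM}. We use the
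zero density estimate of Thorner and Zaman \cite[Theorem 1.2]{TZ}. It states
that the $L$-functions of the cuspidal automorphic representations of
$\mathrm{GL}_3$ over $\mathbb Q$ with analytic conductor at most $C$ have in
total
\begin{equation}\label{density}
O\big((CT)^{10^9(1-\sigma)}\big)
\end{equation}
zeros with $\operatorname{Re}s>\sigma$ and $|\operatorname{Im}s|\le T$, for
$T\ge1$ and $0\le\sigma\le1$.

\begin{lem}\label{lem:F0}
There is an absolute constant $0<c_1\le1/8$ such that
\[
\sum_{\phi\in\mc E}|\Res b^\circ-\Av b^\circ|\ll X^{1+\epsilon}M^{-c_1/2}.
\]
\end{lem}

\begin{proof}
Write $\phi^\circ=\sum u_g$ as before. The old-classes are mutually orthogonal
and stable under all $T(m)$. Hence
\begin{equation}\label{Db0}
\sum_m\frac{b^\circ(m)}{m^s}
=\sum_g\frac{\zeta^{(N)}(s)L^{(N)}(\sym^2g,s)}{\zeta^{(N)}(2s)}E_g(s),\qquad
E_g(s)=\sum_{d|N^\infty}\frac{\|u_g|T(d)\|^2}{d^{k+s}} .
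\end{equation}

\emph{The factors at $N$.}
For $u\in S_g$ and $d|N^\infty$, formula \eqref{model2} gives
\[
d^{-k}\|u|T(d)\|^2=d\,C_g\sum_{d'|N^\infty}|\xi_u(dd')|^2\le d\|u\|^2 .
\]
The coefficients of the polynomial $P\widehat u$ have modulus at most
$\sup|P|\cdot C_g^{-1/2}\|u\|$, and $\sup|P|\ll N^\epsilon$. Expanding $1/P$ and
using Deligne's bound, we get
$C_g|\xi_u(d)|^2\ll(Nd)^\epsilon M_gd^{-1}\|u\|^2$. Therefore
$d^{-k}\|u|T(d)\|^2\ll(Nd)^\epsilon\min(d,M_g)\|u\|^2$, and
\begin{equation}\label{Eg}
E_g(s)\ll N^\epsilon M_g^{\max(0,1-\operatorname{Re}s)}\|u_g\|^2
\qquad(\operatorname{Re}s\ge1/2).
\end{equation}

\emph{Good and bad newforms.}
Call $g$ \emph{good} if $M_g\le M^{1/2}$, if $g$ has no complex multiplication,
and if $L(\sym^2g,s)\ne0$ for $\operatorname{Re}s>1-2c_1$ and
$|\operatorname{Im}s|\le3X$. Otherwise call it \emph{bad}.

There are $O(X^{1+\epsilon}M^{-1/2})$ newforms with $M_g>M^{1/2}$. A form with
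complex multiplication comes from a Hecke character, of conductor $\mathfrak f$,
of a field of discriminant $-D$, where $D\,\mathrm N\mathfrak f$ divides $N$.
Its infinity type and its restriction to $\Z$ are prescribed. This leaves
$O((D\,\mathrm N\mathfrak f)^{1/2+\epsilon})$ characters for each $D$ and
$\mathfrak f$, and so $O(N^{1/2+\epsilon})$ forms in all.

For the other $g$, the lift $\sym^2g$ is cuspidal \cite{GJ}, with analytic
conductor $O(X^{O(1)})$. It determines $g$ up to one of the $O(N^\epsilon)$
quadratic twists unramified outside $N$ \cite[Theorem 4.1.2]{Ram}. By
\eqref{density}, if $c_1$ is small enough, only $O(X^{1/2})$ of these $g$ have a
zero in the region above. Since $\dim S_g\ll N^\epsilon$, we conclude that
\begin{equation}\label{baddim}
\sum_{g\text{ bad}}\dim S_g\ll X^{1+\epsilon}M^{-1/2}.
\end{equation}

Every $g$ contributes $O(X^\epsilon\|u_g\|^2)$ to each of $\Av b^\circ$ and
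$\Res b^\circ$. For the first, use the line $\operatorname{Re}s=1+\epsilon$ in
\eqref{Av}. For the second, use the convexity bound
$L(\sym^2g,1)\ll X^\epsilon$.

If $g$ is good, the Borel--Carath\'eodory and three circles theorems, applied to
$\log L(\sym^2g,s)$, give $L(\sym^2g,s)\ll X^\epsilon$ for
$\operatorname{Re}s\ge1-c_1$ and $|\operatorname{Im}s|\le X$. Move the line in
\eqref{Av} to $\operatorname{Re}s=1-c_1$. The part with
$|\operatorname{Im}s|>X$ is negligible, by convexity and the decay of
$\Gamma(s)$. By \eqref{Eg}, the contribution of $g$ to
$\Res b^\circ-\Av b^\circ$ is then $O(X^\epsilon(M_g/M)^{c_1}\|u_g\|^2)$.
Altogether,
\begin{equation}\label{goodbad}
|\Res b^\circ-\Av b^\circ|\ll
X^\epsilon\Big(M^{-c_1/2}\|\phi^\circ\|^2+\sum_{g\text{ bad}}\|u_g\|^2\Big).
\end{equation}

\emph{The sum over $\phi$.}
In index $1$ we have $v^{1/2}\sum_\mu|\theta_\mu(\tau/4,0)|^2\ll\hgt^{1/2}$. The
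theta decomposition and the Cauchy--Schwarz inequality thus give
$|\lan\psi^\circ,u\ran|^2\ll\|\psi\|^2\lan\hgt^{1/2}u,u\ran$ for all $\psi\in J$
and $u\in S_{k+1}(N)$. Let $\mc B\subset S_{k+1}(N)$ be orthonormal. By Bessel's
inequality in $J$ and Lemma~\ref{lem:cusp}, for any $T\ge2$,
\[
\sum_{u\in\mc B}\sum_{\phi\in\mc E}|\lan\phi^\circ,u\ran|^2
\ll\sum_{u\in\mc B}\lan\hgt^{1/2}u,u\ran
\ll T^{1/2}\#\mc B+X^{1+\epsilon}T^{-1/2}.
\]
A basis of $S_{k+1}(N)$, with $T=2$, gives
$\sum_\phi\|\phi^\circ\|^2\ll X^{1+\epsilon}$. A basis of the bad old-classes,
with $T=2M^{1/2}$ and \eqref{baddim}, gives
$\sum_\phi\sum_{g\text{ bad}}\|u_g\|^2\ll X^{1+\epsilon}M^{-1/4}$. Inserting
these bounds in \eqref{goodbad} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mass}}
For given $k$ and $N$, the mass $N(F_\phi)$ is bounded on $J\setminus\{0\}$, so
we may assume that $X$ is large. Take $M=X^{c_2}$ with
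$c_2=\min(c_0/8,10^{-5})$. Proposition~\ref{prop:m} applies to all $m\le M^2$.
The terms with $m>M^2$ in \eqref{Av} are negligible, by \eqref{trivial} and the
bound for $\sum_\phi\|\phi^\circ\|^2$ just obtained. Hence
\[
\sum_{\phi\in\mc E}|\Av b^\circ-2\Av b|\ll M^{11}X^{1-1/800+\epsilon}.
\]
Lemmas~\ref{lem:res}, \ref{lem:F} and~\ref{lem:F0} now give
\[
\sum_{\phi\in\mc E}|N(F_\phi)-2|
=\sum_{\phi\in\mc E}\frac{|\Res b^\circ-2\Res b|}{\Res b}
\ll X^{1+\epsilon}\big(M^{11}X^{-1/800}+M^{-1/4}+M^{-c_1/2}\big).
\]
This proves the theorem for any $\delta<c_1c_2/2$.\qed

\section{Non-vanishing of pullbacks}

In this section we prove Theorem~\ref{thm:nonv}. If $(k,N)=(3,3)$, then
$F_f^\circ=0$ because $S_4(3)=0$. For the converse, we show that the vanishing
of $F_f^\circ$ imposes too many linear conditions on the first coefficients of
$h$.

\subsection{Relations between the Fourier coefficients}
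Let $N$ be odd and square-free, and let $h=\sum c(D)q^D$ be the newform in
Kohnen's plus space corresponding to $f=\sum a_f(n)q^n$. We use three facts from
\cite{Koh}.
\begin{enumerate}
\item[(a)] For $p\nmid N$, including $p=2$, the form $h$ has eigenvalue $a_f(p)$
under \eqref{Tp}.
\item[(b)] For $p|N$, we have $c(p^2D)=\pm p^{k-1}c(D)$.
\item[(c)] For $p|N$, we have $c(D)=0$ whenever
$\big(\frac{-D}p\big)=-w_f(p)$.
\end{enumerate}
Let $D_0$ be the order of $h$ at $\infty$. Normalize $c(D_0)=1$, and put
$x_j=c(D_0+j)$. By (a) and (b),
\begin{align}
c(D)&=0\quad\text{if $D\equiv0,12\bmod16$ and $D<4D_0$},\label{at2}\\
c(D)&=0\quad\text{if $9|D$ and $D<9D_0$}.\label{at3}
\end{align}

Assume from now on that $F_f^\circ=0$. Then $\phi^\circ=0$, which says that
$h_e\theta_e+h_o\theta_o=0$. Here the subscripts denote the parts of $h$ and of
$\theta=\sum_{r\in\Z}q^{r^2}$ with even and odd exponents. As in \cite{AB1} and
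\cite[\S8.2]{AD}, put $G=h_o/\theta_e$, so that $h_o=G\theta_e$ and
$h_e=-G\theta_o$. The series $G$ is supported on exponents $\equiv3\bmod4$.
Hence $D_0\equiv3\bmod4$, and $G=q^{D_0}\sum_{i\ge0}y_iq^{4i}$ with $y_0=1$.
Comparing coefficients gives
\begin{equation}\label{xy}
\begin{split}
x_{4i}&=y_i+2(y_{i-1}+y_{i-4}+y_{i-9}+\cdots),\\
x_{4i+1}&=-2(y_i+y_{i-2}+y_{i-6}+y_{i-12}+\cdots).
\end{split}
\end{equation}
In particular $x_1=-2$, so both $D_0$ and $D_0+1$ occur as exponents in $h$.

\subsection{The case $3|N$}
By (c), the exponents of $h$ omit a class modulo $3$, which must be that of
$D_0+2$. Let $G_j$, $A_j$ and $B_j$ be the parts of $q^{-D_0}G$, $\theta_e$ and
$\theta_o$ with exponents $\equiv j\bmod3$. Then $A_2=B_2=0$, and so
\[
G_2A_0+G_1A_1=0,\qquad G_2B_0+G_1B_1=0 .
\]
Since $A_0B_1-A_1B_0=2q+\cdots\ne0$, we get $G_1=G_2=0$. Thus $y_i=0$ unless
$3|i$.

For $3|i$, formula \eqref{xy} now shows that each of $x_{4i+1}$ and $x_{4i+9}$
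equals $-2y_i$ plus a linear combination of earlier $y_j$. Moreover, one of
$D_0+4i+1$ and $D_0+4i+9$ is congruent to $0$ or $12$ modulo $16$. For $i=0$,
\eqref{at2} then forces $D_0+9\ge4D_0$, so $D_0=3$. By \eqref{xy},
\[
c(3)=1,\quad c(7)=2,\quad c(12)=-2,\quad c(27)=y_6,\quad c(28)=-2y_6-2 .
\]
Apply (a) with $p=2$. At $D=3$ it gives $a_f(2)=-2-2^{k-1}$, and at $D=7$ it
then gives $y_6=2^k+1$. On the other hand, $y_6=\pm3^{k-1}$ by (b). Hence
$3^{k-1}=2^k+1$, and $k=3$.

Finally, let $i>0$ be a multiple of $3$. One of $4i+4$ and $4i+12$ equals $4D$
with $D\equiv0,3\bmod4$ and $D<4i+3$. So (a) with $p=2$ expresses $y_i$ through
earlier $y_j$, by a formula which does not involve $N$. There is therefore at
most one such series $h$, over all levels divisible by $3$. Since $h$ determines
$f$, the form $f$ is the exceptional one found above.

\subsection{The cases $5|N$ and $7|N$}
Let $p\in\{5,7\}$ divide $N$. By (c), the exponents of $h$ omit either all
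quadratic residues or all non-residues modulo $p$. So $D_0$ and $D_0+1$ cannot
have opposite quadratic characters. This leaves $D_0\equiv0,2,4\bmod5$ if $p=5$,
and $D_0\equiv0,1,5,6\bmod7$ if $p=7$. In each case the omitted classes are
determined.

In particular $D_0\ne3$, so $D_0+9<4D_0$. As $x_1\neq0$, \eqref{at2} gives
$D_0\equiv3,7\bmod16$, and then $x_9=0$. Hence $y_2=-1$, and \eqref{xy} becomes
\begin{gather*}
x_4=y_1+2,\qquad x_5=-2y_1,\qquad x_8=2y_1-1,\qquad x_{12}=y_3-2,\\
x_{13}=-2(y_3+y_1),\qquad x_{16}=y_4+2y_3+2,\qquad x_{17}=-2(y_4-1).
\end{gather*}
The table lists some of the $j$ for which (c) gives $x_j=0$.
\[
\begin{array}{c|c|c|l}
p&D_0\bmod p&\text{omitted }j\bmod p&\quad j\\ \hline
5&0&2,3&8,\,12,\,13\\
5&4&3,4&4,\,8\\
7&0&3,5,6&5,\,12,\,13\\
7&1&2,4,5&4,\,5\\
7&6&2,3,5&12,\,16,\,17\\ \hline
5&2&2,4&4,\,17,\,24,\,32,\,37,\,49,\,52\\
7&5&3,4,6&4,\,17,\,24,\,32,\,48,\,52,\,53
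\end{array}
\]
In each of the first five rows, the equations $x_j=0$ contradict the formulae
above.

In the last two rows we have $y_1=-2$, so $x_5=4$ and $x_8=-5$. The first of
these values and \eqref{at2} give $D_0\equiv3\bmod16$. The second and
\eqref{at3} give $D_0\ne19$. Thus $D_0\ge35$, and \eqref{at2} yields $x_j=0$ for
$j=13,25,29,41,45,57$ as well. Taking $j=13,17,25,24,29,32,41,45$ in turn, we
find that
\begin{gather*}
y_3=2,\quad y_4=1,\quad y_6=-2,\quad y_5=2,\\
y_7=0,\quad y_8=-2,\quad y_{10}=1,\quad y_{11}=-y_9-2 .
\end{gather*}
The equation $x_{52}=0$ reads $y_{13}+2y_{12}+2y_9+2=0$. If $p=5$, then $j=37$
and $49$ give $y_9=-2$ and $y_{12}=0$. If $p=7$, then $j=48$ and $53$ give
$y_{12}=2y_9+4$ and $y_{13}=y_9+4$. In both cases it follows that $y_9=-2$,
$y_{11}=y_{12}=0$ and $y_{13}=2$. Then $j=57$ gives $y_{14}=3$. Substituting in
\eqref{xy}, we obtain
\[
\begin{array}{c|rrrrrrrrr}
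j&0&1&5&8&16&21&33&40&56\\ \hline
x_j&1&-2&4&-5&7&-8&10&-11&13
\end{array}
\]
These nine values of $j$ represent all classes modulo $9$. So for one of them,
$D_0+j$ is a multiple of $9$ smaller than $9D_0$, while $x_j\ne0$. This
contradicts \eqref{at3} and completes the proof of Theorem~\ref{thm:nonv}.\qed

\end{document}
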